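# Fluctuations and hyperuniform steady states in heterogeneous asymmetric exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state fluctuations of the open totally asymmetric exclusion process (TASEP) with $L$ sites and a slowly varying hopping rate $q(x)$, without any mean-field approximation. For every Lipschitz $q$, we prove that the fluctuations in the low and high density phases are Gaussian, and we calculate their variance. It differs from the mean-field value, although the mean-field density profiles are exact. The maximal current phase is *hyperuniform*. If $q$ has a single interior global minimum of order $p\in[1,2]$, the variance of the particle number in any interval is at most $L^{\gamma+o(1)}$, with $\gamma=(p+2)/(2p+2)$, and this exponent is attained. Thus $\gamma=3/4$ for a cusp and $\gamma=2/3$ for a quadratic minimum. In the latter case the transitions into the maximal current phase are of *mixed order*: the density jumps while its variance per site diverges.

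## I. Introduction

Ribosomes on messenger RNA, motors on filaments and vehicles on roads move in single file along tracks that vary from place to place. Their steady states carry a current and have no Gibbs description, so even the variance of the number of carriers must be found from the dynamics. The open TASEP is the standard model for such questions.

With uniform hopping, this model has low density (LD), high density (HD) and maximal current (MC) phases [1]. Its exact solution [2] also gives the density fluctuations [3,4]. In the LD and HD phases they are, to leading order, those of independent sites. In the MC phase they are correlated, but the number variance is still proportional to $L$.

No such solution is known for a general slowly varying hopping rate. The mean densities have been studied by mean-field theory (MFT) [5,6] and by hydrodynamics [7], and hydrodynamic limits have been proved in the absence of reservoirs [8–10]. Goswami, Chatterjee and Mukherjee [11] used MFT and simulations to obtain the phase diagram. For symmetric rates with one minimum, they found all three transitions to be first order. Mukherjee and Basu [12] extended this analysis to discontinuous rates, several minima and the domain walls on the phase boundaries. To our knowledge, the fluctuations inside the phases have not been determined.

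In the present work we derive them rigorously. The proof also confirms the profiles of Refs. [7,11], which are not themselves new. The new results are the Gaussian law in the LD and HD phases, and the hyperuniformity [13] of the MC phase with its sharp exponent. Together they refine the classification of the transitions in Ref. [11].

We use several earlier ideas. Transport of fluctuations along characteristics is known for uniform systems [14,15], and Ref. [16] observed that it changes the local variance in a time-dependent uniform TASEP. The scaling behind our exponent $\gamma$ is that of a longest path in a strip [17]. Boundary pinning of last passage paths was used for the uniform open TASEP in Ref. [18]. Our tail estimates use an identity of Rains [19] in the manner of Ref. [20]. Our lower bound combines the variance method of Ref. [21] with local improvements of the environment, as in Ref. [22].

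Section II defines the model. Section III states and proves the results phase by phase, Sec. IV treats the transitions, and Sec. V summarises. Three appendices contain the longer estimates.

## II. Model

Sites $i=1,\dots,L$ have occupations $n_i\in\{0,1\}$. Fix $\alpha,\beta>0$ and a Lipschitz function $q:[0,1]\to(0,1]$. Subject to exclusion, the moves are:

(a) a hop from $i$ to $i+1$, at rate $q_i=q(i/L)$, for $1\le i<L$;

(b) an entry at site $1$, at rate $q_0=\alpha q(0)$;

(c) an exit from site $L$, at rate $q_L=\beta q(1)$.

We study $N(x)=\sum_{i\le xL}n_i$ in the unique steady state.

Put $\hat\alpha=\min(\alpha,1/2)$, $\hat\beta=\min(\beta,1/2)$ and

$$J_{\rm LD}=q(0)\hat\alpha(1-\hat\alpha),\qquad J_{\rm HD}=q(1)\hat\beta(1-\hat\beta),\qquad J_{\rm MC}=q_{\min}/4. \tag{II.1}$$

Let $J$ be the least of these currents. Each phase is the region where its current is strictly the least. The mean-field profile $\rho$ solves $q\rho(1-\rho)=J$, whose roots are

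$$\rho_\pm(x)=\tfrac12\Big[1\pm\sqrt{1-4J/q(x)}\Big]. \tag{II.2}$$

We set $\rho=\rho_-$ in the LD phase and $\rho=\rho_+$ in the HD phase.

In the MC phase we assume a *bottleneck of order* $p\in[1,2]$. This means that $q(x_0)=q_{\min}$ for some $x_0\in(0,1)$, that

$$c|x-x_0|^p\le q(x)-q_{\min}\le C|x-x_0|^p\qquad(0\le x\le1), \tag{II.3}$$

and, if $p>1$, that $q'$ is Hölder continuous with exponent $p-1$. Here and below $c,C$ are positive constants independent of $L$. Both examples in Ref. [11] have $p=1$, and a smooth nondegenerate minimum has $p=2$. In this phase $\rho=\rho_+$ for $x\le x_0$ and $\rho=\rho_-$ for $x\ge x_0$.

## III. Steady-state densities and fluctuations

**Theorem 1 (LD and HD phases).** *Let $q$ be Lipschitz. As $L\to\infty$, the stationary current tends to $J$ and $N(x)/L\to\int_0^x\rho$ in probability. The process $[N(x)-\langle N(x)\rangle]/\sqrt L$ converges, in finite-dimensional distributions and covariances, to a centred Gaussian process with independent increments and variance $\int_0^x\chi$, where*

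$$\chi_{\rm LD}=\rho(1-\rho)\,\frac{1-2\alpha}{1-2\rho},\qquad \chi_{\rm HD}=\rho(1-\rho)\,\frac{1-2\beta}{2\rho-1}. \tag{III.1}$$

**Theorem 2 (MC phase).** *Let $q$ have a bottleneck of order $p\in[1,2]$, and put $\gamma=(p+2)/(2p+2)$. The current tends to $J$ and $N(x)/L\to\int_0^x\rho$ in probability. For every $\varepsilon>0$, every fixed $x_1\ne x_0$ in $[0,1]$, and all large $L$,*

$$L^{\gamma-\varepsilon}\le {\rm Var}[N(x_1)-N(x_0)]\le\sup_{x,y}{\rm Var}[N(y)-N(x)]\le L^{\gamma+\varepsilon}. \tag{III.2}$$

The independent sites of MFT would give $\chi=\rho(1-\rho)$ in every phase.

The picture behind the proofs is that macroscopic fluctuations are produced where the current is limited, and then carried through the lattice. A limiting reservoir produces current variance at a rate of order one. A bottleneck has effective width $\ell$ and relaxation time $\theta$, where

$$\ell=L^{p/(p+1)},\qquad \theta=\ell^{3/2},\qquad (\ell/L)^p=1/\ell. \tag{III.3}$$

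It produces variance only at rate $\ell/\theta=\theta^{-1/3}$. Over a transit time $L$ this gives $L\theta^{-1/3}=L^\gamma$. In the LD phase we use the notation (III.3) with $p=1$.

### A. Passage times

Bond $i\in\{0,\dots,L\}$ is the bond with rate $q_i$. Set $H(i,0)=\sum_{j\le i}(1-2n_j)$, and raise $H(i,\cdot)$ by $2$ at each jump across bond $i$. At all times,

$$H(i,t)-H(0,t)=i-2N(i/L). \tag{III.4}$$

A vertex $v=(i,s)$ has a *column* $i$ and a *level* $s$, with $i+s$ even. Let $T(v)$ be the time at which $H(i,\cdot)$ reaches $s$, with $T=0$ on and below the initial profile. Above that profile,

$$T(i,s)=\max\{T(i-1,s-1),\,T(i+1,s-1)\}+\omega(i,s)/q_i. \tag{III.5}$$

The $\omega$ are independent unit exponentials, and columns outside $[0,L]$ are omitted. Comparisons with other rates always use the same $\omega$, extended to all columns.

A *path* goes up one level and across one column at each step. Its weight $W$ is the sum of $\omega/q_i$ over its vertices other than the first. The largest weight from $u$ to $v$ is $G(u,v)$, and a maximiser is a *geodesic*. Following the maxima in (III.5) backwards gives the *geodesic to $v$*. For $u$ above the initial profile, $T(v)\ge T(u)+G(u,v)$, with equality if $u$ lies on the geodesic to $v$.

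An event holds *with overwhelming probability* (w.o.p.) if its failure probability is smaller than every power of $1/L$, uniformly in the vertices involved and in the initial configuration. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\varepsilon>0$ we have $|X|\le L^\varepsilon Y$ w.o.p. Pathwise estimates below are meant w.o.p.

Only levels $|s|\le L^2$ occur. Such estimates therefore hold for all vertices simultaneously and can be used at random vertices. All our variables have polynomially bounded moments, so $\prec$ bounds also bound moments. Single weights are $\prec1$, which lets us ignore end weights and rounding.

The Poincaré inequality gives the following bound [23]. A function of independent unit exponentials with Euclidean Lipschitz constant $a$ differs from its mean by more than $\lambda a$ with probability at most $Ce^{-c\lambda}$. A passage time over $m$ levels has $a\le C\sqrt m$.

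We start in the steady state, condition on the initial configuration, and observe at time $t=L^{11/10}$. Summing the weights in one column gives

$$T(i,s+m)-T(i,s)\ge cm-O_\prec(1)\qquad(s\ge L). \tag{III.6}$$

Also $T(i,s)\prec s+L$, so all heights at time $t$ lie between $L^{21/20}$ and $Ct$. By (III.6) and the Poincaré bound,

$$H(i,t)=\bar s_i+O_\prec(t^{1/2}), \tag{III.7}$$

where $\bar s_i$ is determined by the initial configuration.

We need three local estimates. Lemmas 1 and 3 are proved in Appendix A. Put

$$V(\varrho)=\frac{1-2\varrho}{1-2\varrho(1-\varrho)}.$$

**Lemma 1.** *Take a constant rate $q$ and no boundaries. Let $v$ be $m$ levels above $u$, with column displacement $d$. Uniformly for $\varrho$ in a compact subset of $(0,1)$,*

$$G(u,v)\le\frac{m-(1-2\varrho)d}{2q\varrho(1-\varrho)}-c\,\frac{[d-V(\varrho)m]^2}{m}+O_\prec(m^{1/3}).$$

*If $d=V(\varrho)m+O(1)$, the first term is $(m+\sqrt{m^2-d^2})/q+O(1)$, and $G$ equals it up to $O_\prec(m^{1/3})$. The geodesic then stays within $O_\prec(m^{2/3})$ of the chord.*

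**Lemma 2.** *Take a half-line with bulk rate $q$ and boundary rate $\alpha q$, and put $j=q\hat\alpha(1-\hat\alpha)$. The passage time $G^0$ between boundary vertices $m$ levels apart is $m/(2j)+O_\prec(m^{1/2})$. For $\alpha<1/2$, the variable $[G^0-m/(2j)]/\sqrt m$ converges, with all moments, to a centred Gaussian of variance $(1-2\alpha)/(2j^2)$.*

*Proof.* Let $q=1$ and $m=2n$. Ref. [24] proves that $(G^0-4n)/n^{1/3}$ has a limit law for $\alpha\ge1/2$. For $\alpha<1/2$, it proves that $(G^0-n/j)/\sqrt n$ has a centred Gaussian limit of variance $(1-2\alpha)/j^2$. The Poincaré bound supplies the tails and uniform integrability. ∎

**Lemma 3.** *Fix $\kappa>0$. In the heterogeneous model, let $v$ be $r$ levels above $u$, with $L^{1/2}\le r\le\theta/\log L$ and $|d|\le(1-\kappa)r$. If $u$ is farther than $r$ from both boundaries, then $G(u,v)-\langle G(u,v)\rangle\prec\theta^{1/3}$.*

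### B. Beyond mean-field theory

#### General estimates

The HD phase will follow by symmetry, so consider the other two. Fix $0<\delta\le1/100$. Define the limiting column $i_*$ and two error scales by

| Phase | $i_*$ | $E$ | $M_0$ |
|---|---|---|---|
| LD | $0$ | $L^{7/10+2\delta}$ | $3L^{7/8}$ |
| MC | $\lfloor x_0L\rfloor$ | $L^{3/5+2\delta}$ | $L^{2/3}$ |

The characteristic slope is $U(x)=V(\rho(x))$. It points away from $i_*$, is $1/2$-Hölder, and satisfies $\max|U|=1-2\kappa$ with $\kappa>0$. In the LD phase it is Lipschitz and bounded below by a positive constant.

Put

$$\Phi(i,s)=\frac1{2J}\Big[s-L\int_0^{i/L}(1-2\rho)\,dx\Big].$$

The *deficit* of a path from $u$ to $v$ is $\Phi(v)-\Phi(u)-W$. It is additive along the path. Call $(u,v)$ a *long pair* if $u$ is on column $i_*$ and lies between $2L^{1+\delta}$ and $5L^{1+\delta}$ levels below $v$.

**Lemma 4.** *The following hold w.o.p. for paths of at most $5L^{1+\delta}$ levels.*

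*(i) Every deficit is at least $-E$.*

*(ii) The geodesic of a long pair has deficit at most $E$.*

*(iii) Fix $K$. In a path of deficit at most $2E$, take any stretch $i(s)$ of $m\le KL$ levels, whose interior avoids column $0$ if the phase is LD. Its displacement satisfies*

$$\Big|d-\sum_sU(i(s)/L)\Big|\le C\sqrt{mE}. \tag{III.8}$$

*Proof.* Cut the path into blocks of $h=L^{3/5}$ levels and a remainder. Cut each block at its first and last visits to a boundary column. This gives bulk pieces, and boundary pieces that begin and end on the same boundary. Freezing $q$ within a piece of $m\le h$ levels changes its weight by $O_\prec(m^2/L)$, which is $O_\prec(m^{1/3})$.

For a bulk piece, the increment of $\Phi$ is $[m-(1-2\rho(x'))d]/(2J)$ at an intermediate point $x'$. Apply Lemma 1 with $q(x')$ and $\rho(x')$. The deficit is at least

$$c\,[d-U(x')m]^2/m-O_\prec(m^{1/3}). \tag{III.9}$$

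At a boundary whose current in (II.1) exceeds $J$, Lemma 2 gives a deficit of at least $cm-O_\prec(1)$, so (III.9) holds again. At the entrance in the LD phase it gives at least $-O_\prec(m^{1/2})$.

There are $O(L^{2/5+\delta})$ pieces, and summing proves (i).

By (i), the stretch in (iii) has deficit at most $4E$. Its quadratic terms (III.9) therefore sum to $O(E)$, and the Cauchy–Schwarz inequality gives (III.8). The variation of $U$ inside the pieces adds only $Cm(h/L)^{1/2}\le C\sqrt{mE}$.

For (ii), build a path backwards from $v$. First move more than $2h$ from the boundaries, at a deficit $O(h)$. From position $x$, go back $h$ levels using a displacement $d=U(x)h+O(1)$, rounded away from zero. By Lemma 1 this block has deficit at most

$$O_\prec(h^{1/3})+C|d|\,|\rho(x)-\rho(x')|.$$

Let $f=|1-2\rho|$. Since $f^2$ is Lipschitz,

$$f(x)\,|f(x)-f(x')|\le|f(x)^2-f(x')^2|\le Ch/L.$$

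The extra term is thus $O(h^2/L)=O(h^{1/3})$.

Each block reduces the distance to $i_*$ by a factor $1-ch/L$, by (II.3) in the MC phase and by $U\ge c$ in the LD phase. After $O(L\log L)$ levels the distance is at most $2h$. Join column $i_*$ at a deficit $O(h)$. Then follow it down to $u$ in blocks of $h$ levels, using Lemma 2 in the LD phase and Lemma 1 in the MC phase. The total deficit is at most $E$. ∎

In each phase we shall prove, for long pairs with $v$ above level $L^{21/20}$, that

$$T(v)=T(u)+G(u,v)+O(E). \tag{III.10}$$

This gives the mean profiles. Take $v,v'$ that are $O(L)$ levels apart, and use a common $u$. Lemma 4 yields $T(v)-T(v')=\Phi(v)-\Phi(v')+O(E)$. By definition,

$$T(i,H(i,t))\le t<T(i,H(i,t)+2). \tag{III.11}$$

Together with (III.4), these imply

$$N(x)=L\int_0^x\rho+O(E),\qquad H(i_*,t+L)-H(i_*,t)=2JL+O(E). \tag{III.12}$$

Averaging the second relation shows that the stationary current tends to $J$.

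The error $E$ is too large to resolve fluctuations, so we also need concentration about the true mean. Let $v$ be $M$ levels above $u$. Set aside the first and last $M_0$ levels, or all levels if $M<3M_0$. Cut the rest into slabs. A slab at distance $m$ from the nearer endpoint has length comparable to, and at most, $\min(\theta,m)/\log L$. There are $O_\prec(1+M/\theta)$ slabs, each much longer than $E$.

Call a path *regular* if, in every slab of length $r$, it starts farther than $r$ from both boundaries and has $|d|\le(1-\kappa)r$. Note that (III.8) implies this slope condition. Let $F(u,v)$ be the largest weight of a regular path, when one exists. Its mean depends only on $M$ and the two columns.

**Lemma 5.** $F-\langle F\rangle\prec(M_0+\theta^{2/3}+M\theta^{-1/3})^{1/2}$.

*Proof.* Regularity restricts only the positions at the ends of the slabs. By Lemma 3, resampling one slab changes each allowed passage time across it by $O_\prec(\theta^{1/3})$. It therefore changes $F$ by at most this amount. Resampling one of the levels set aside changes $F$ by $O_\prec(1)$.

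Reveal these independent groups of weights one at a time. By Jensen's inequality, the martingale differences $D_k$ obey the same moment bounds. Burkholder's inequality gives $\|F-\langle F\rangle\|_n^2\le C_n\sum_k\|D_k\|_n^2$ for every $n\ge2$, and Markov's inequality completes the proof. ∎

#### LD phase

We first show that geodesics are pinned to the entrance. Let $J'=\min(J_{\rm HD},J_{\rm MC})>J$, and let $m\ge L^\varepsilon$. Cutting into pieces as above gives two estimates:

- A path of $m$ levels whose interior avoids column $0$ has weight at most $m/(2J')+o(m)$. This uses Lemma 1 with $\varrho=1/2$, and Lemma 2 at the exit.
- Two vertices of column $0$ that are $m$ levels apart have $G\ge m/(2J)-o(m)$, by Lemma 2.

Consecutive visits of a geodesic to column $0$ are therefore $O_\prec(1)$ levels apart. A detour to that column wastes at most $2L$ levels, so a geodesic also visits it in every stretch of $KL$ levels, for a large constant $K$.

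The geodesic to $v$ can thus be rerouted, at a cost $O_\prec(1)$, through any vertex of column $0$ between its first and last visits. This proves (III.10).

Next consider the centred entry times

$$B(s,s')=T(0,s')-T(0,s)-\frac{s'-s}{2J},$$

for $s\ge(K+2)L$ and $0\le s'-s\le CL$. Rerouting shows that $T(0,s')-T(0,s)$ equals $G((0,s),(0,s'))$ up to $O_\prec(1)$. The same pinning holds on the uniform half-line with rate $q(0)$. Both geodesics stay within $O_\prec(1)$ of the entrance, where the two sets of rates differ by $O_\prec(1/L)$. Hence

$$B(s,s')=G^0(s,s')-\frac{s'-s}{2J}+O_\prec(1)\prec(1+s'-s)^{1/2}. \tag{III.13}$$

The variables $G^0$ for disjoint intervals of levels are independent.

We now carry these fluctuations into the bulk. By Lemma 4(ii) and (iii), the geodesic to $v=(i,s)$ obeys (III.8) after its last visit to the entrance. Since $U$ is Lipschitz, Gronwall's inequality keeps it within $C\sqrt{LE}$ of a solution of $di/ds=U(i/L)$. The last visit is therefore at level

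$$s-L\int_0^{i/L}\frac{dx}{U}+O(\sqrt{LE}),\qquad \sqrt{LE}=o(L^{7/8}).$$

Put $m_i=L\int_0^{i/L}dx/U+L^{7/8}$, and reroute the geodesic through $u=(0,s-m_i)$. The resulting path from $u$ to $v$ is regular. Indeed, it leaves the entrance for good within $2L^{7/8}$ levels. By (III.8) and $U\ge c$, at a distance $m\ge M_0$ from its nearer endpoint it is at least $cm$ from both boundaries.

Thus $T(v)=T(u)+F(u,v)+O_\prec(1)$, and Lemma 5 gives

$$T(i,s)=T(0,s-m_i)+g_i+O_\prec(L^{7/16}). \tag{III.14}$$

The constant $g_i$ depends on neither $s$ nor the initial configuration.

Take $i=\lfloor xL\rfloor$, $S=H(0,t)$ and $S'=H(i,t)$. Equations (III.11), (III.13) and (III.14) give

$$T(0,S)-T(0,S'-m_i)=g_i+O_\prec(L^{7/16}).$$

Since $S'-S=i-2N(x)$, this says

$$N(x)={\rm const}-J\,B(S'-m_i,S)+O_\prec(L^{7/16}).$$

By (III.12), the two levels differ by $L\sigma(x)+O(L^{7/8})$, where

$$\sigma(x)=\int_0^x\Big[\frac1U-(1-2\rho)\Big]=\int_0^x\frac{2\rho(1-\rho)}{1-2\rho}.$$

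Equations (III.7) and (III.13) let us replace both levels by nonrandom ones:

$$N(x)={\rm const}-J\,B\big(\bar s_0-L\sigma(x),\,\bar s_0\big)+O_\prec(L^{7/16}). \tag{III.15}$$

Neither the constant nor the joint law of the corresponding $G^0$ depends on the initial configuration. Since $B$ is additive, (III.13) and Lemma 2 give independent Gaussian increments in the limit, with convergence of second moments. The limiting variance is

$$J^2\,\frac{1-2\alpha}{2J^2}\,\sigma(x)=\int_0^x\chi_{\rm LD}.$$

#### HD phase

Exchange particles with holes and reflect the lattice. This exchanges $\alpha$ with $\beta$, replaces $q(x)$ by $q(1-x)$, and maps the HD phase to the LD phase. It gives $\chi_{\rm HD}$ and completes the proof of Theorem 1. ∎

#### MC phase

Pinning is now replaced by localisation at the bottleneck. For $\ell\le D\le L$, put

$$\tau(D)=D^{1-p/2}L^{p/2},\qquad A(D)=D^2/\tau(D)=\tau(D)(D/L)^p.$$

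Then $\theta\le\tau\le L$, $\tau^{2/3}\le D\le\tau$ and $\tau^{1/3}\le A$. Define the *loss* of a path of $m$ levels as $\Lambda=2m/q_{\min}-W$.

Consider a bulk path that stays at distance at least $D\ge0$ from $i_*$. Comparison with the constant rate $q_{\min}+c(D/L)^p$, using Lemma 1 with $\varrho=1/2$, gives

$$\Lambda\ge cm(D/L)^p+cd^2/m-O_\prec(m^{1/3}). \tag{III.16}$$

Conversely, take two vertices within distance $D\ge\ell$ of $i_*$ and $m\ge4\tau(D)$ levels apart. They are joined by a path with

$$\Lambda\le O_\prec\big(A(D)+m/\ell\big). \tag{III.17}$$

To construct it, connect each end to column $i_*$ in $2\tau$ levels. By Lemma 1 and (II.3), each connection loses at most $O_\prec(D^2/\tau+\tau^{1/3}+\tau(D/L)^p)=O_\prec(A)$. If $D\ge cL$, any connection will do. Then follow column $i_*$ in blocks of at most $\theta$ levels. Each block loses at most $O_\prec(\theta^{1/3}+\theta(\ell/L)^p)=O_\prec(\theta/\ell)$.

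Appendix B deduces the following from these two bounds.

**Lemma 6.** *W.o.p., every geodesic stays within $\ell L^\delta$ of column $i_*$, except possibly in its first and last $L^{1+\delta}$ levels. If it ends on column $i_*$, no exception is needed at that end.*

Take a long pair $(u,v)$ with $v$ above level $L^{21/20}$, and put $D=\ell L^\delta$. The geodesic to $v$ is within $D$ of $i_*$ at the levels $2\tau(D)$ below and above $u$. Between these levels, replace it by the two connections through $u$ constructed above. By (III.16), this costs at most $O_\prec(A(D))$, and $A(D)\le\ell^{1/2}L^{2\delta}$. Hence

$$T(v)=T(u)+G(u,v)+O(\ell^{1/2}L^{3\delta}), \tag{III.18}$$

which proves (III.10).

The geodesic from $u$ to $v$ is regular. To see this, note that within $c_1L$ of either boundary, $U$ points towards that boundary and is bounded away from zero. Let $M_0\le m\le c_1L/2$, and take $c$ small. If the path came within $cm$ of a boundary with at least $m$ levels still to go, (III.8) would force it out of the lattice. So $G=F$ in (III.18).

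Apply Lemma 5 to $(i_*,s)$ and $(i,s+d)$, using the same $u$, placed $3L^{1+\delta}$ levels below $(i_*,s)$. Put $e=L^{\gamma/2+3\delta}$. For $|d|\le L+2$ we obtain

$$T(i,s+d)-T(i_*,s)=\psi_i(d)+O(e),$$

where $\psi_i$ is nonrandom and independent of $s$ and the initial configuration. By (III.6), $\psi_i(d')-\psi_i(d)\ge c(d'-d)-Ce$ for $d'\ge d$.

At $d=H(i,t)-H(i_*,t)$, (III.11) gives $\psi_i(d-2)\le Ce$ and $\psi_i(d+2)\ge-Ce$. These inequalities confine $d$ to a nonrandom interval of length $O(e)$. By (III.4), every number variance is $O(L^{\gamma+6\delta})$.

Since $\delta$ is arbitrary, this is the upper bound in (III.2). The lower bound is proved in Appendix C. ∎

### C. Phase diagram

Suppose $q$ has a bottleneck of order $p\in[1,2]$. Theorems 1 and 2 then cover the whole $\alpha$–$\beta$ plane apart from the phase boundaries. The MC phase is $\alpha>\alpha_c$, $\beta>\beta_c$, where

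$$\alpha_c=\tfrac12\Big[1-\sqrt{1-q_{\min}/q(0)}\Big],\qquad \beta_c=\tfrac12\Big[1-\sqrt{1-q_{\min}/q(1)}\Big].$$

The curve $J_{\rm LD}=J_{\rm HD}<J_{\rm MC}$ separates the other two phases. These are the boundaries found in Refs. [7,11]. The fluctuations give them a further meaning: the MC phase is the only phase in which ${\rm Var}\,N(1)=o(L)$.

## IV. Phase transitions

We keep the bottleneck assumption. The order parameter of Ref. [11] is $\bar\rho=\int_0^1\rho$. Its jumps across the LD–HD, LD–MC and HD–MC boundaries have magnitudes

$$\int_0^1\sqrt{1-4J/q},\qquad \int_0^{x_0}\sqrt{1-q_{\min}/q},\qquad \int_{x_0}^1\sqrt{1-q_{\min}/q}.$$

All three are positive, with no symmetry required of $q$.

Now consider the variance per site, $\bar\chi=\lim_{L\to\infty}{\rm Var}\,N(1)/L$. Differentiating $q\rho(1-\rho)=J$ and using (III.1) gives the exact fluctuation–response relations

$$\bar\chi_{\rm LD}=\alpha(1-\alpha)\frac{\partial\bar\rho}{\partial\alpha},\qquad \bar\chi_{\rm HD}=-\beta(1-\beta)\frac{\partial\bar\rho}{\partial\beta}. \tag{IV.1}$$

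In the MC phase both the variance per site and the responses vanish.

Fix $\beta>\beta_c$ and let $\alpha\uparrow\alpha_c$. Then $(1-2\rho)^2$ is comparable to $(\alpha_c-\alpha)+|x-x_0|^p$, and there are two cases.

(i) For $1\le p<2$, the integral of $\chi_{\rm LD}$ stays finite. Thus $\bar\chi$ drops from a positive value to zero at the transition.

As an example take Choice I of Ref. [11], $q=1/[1+2\min(x,1-x)]$. With $J=\alpha(1-\alpha)$, the substitution $f=1-2\rho$ gives

$$\bar\chi_{\rm LD}=\frac{1-2\alpha}{8J}\Big[f-\frac{f^3}{3}\Big]_{f=\sqrt{1-8J}}^{f=1-2\alpha}.$$

At $\alpha_c$, where $J=1/8$, the variance per site drops from $5/12$ to $0$. Independent sites would give $3/16$ on both sides.

(ii) For $p=2$, $\bar\chi$ diverges logarithmically. If $q$ is twice continuously differentiable, expanding it about $x_0$ gives

$$\bar\chi_{\rm LD}\sim(1-2\alpha_c)\sqrt{\frac{q_{\min}}{8q''(x_0)}}\;\log\frac1{\alpha_c-\alpha}. \tag{IV.2}$$

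A jump of the order parameter together with a divergent susceptibility is usually called a mixed order transition [25]. Here the divergence is one-sided, since $\bar\chi=0$ throughout the MC phase.

The HD–MC transition behaves in the same way by particle–hole symmetry.

## V. Summary and outlook

We have shown that MFT gives the correct mean densities of the heterogeneous open TASEP but not its fluctuations. In the LD and HD phases these are Gaussian with variance (III.1), for every Lipschitz hopping rate. A bottleneck of order $p\in[1,2]$ makes the MC phase hyperuniform, with an exponent that depends only on $p$. For a nondegenerate smooth minimum, the transitions into this phase are of mixed order.

Our proofs do not cover the phase boundaries themselves, nor the MC phase with flatter or multiple global minima. The lower bound in Theorem 2 concerns intervals with one end at the bottleneck. For the total particle number we have only the upper bound, and cancellation between the two sides could make its variance smaller. The amplitudes and limit laws in the MC phase also remain to be found.

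## Appendix A: Passage times with slowly varying rates

Consider up-right paths in $[1,m]\times[1,n]$, with independent exponential weights of rates $a_j+b_k$. The $a_j,b_k$ lie in a fixed compact subset of $(0,\infty)$. Put $r=m+n$ and

$$\mu(y)=\sum_{j\le m}\frac1{a_j+y}+\sum_{k\le n}\frac1{b_k-y},\qquad \Delta(j,k)=\sum_{j'\le j}a_{j'}^{-2}-\sum_{k'\le k}b_{k'}^{-2}.$$

**Lemma A.** *(a) Every corner-to-corner path through $(j,k)$ has weight at most $\mu(0)-c\Delta(j,k)^2/r+O_\prec(r^{1/3})$.*

*(b) If $\Delta(m,n)=O(1)$, some such path has weight at least $\mu(0)-O_\prec(r^{1/3})$.*

*Proof.* For small $y,z$, add weights of rates $a_j+y$ at $(j,0)$ and $b_k-z$ at $(0,k)$. Let $G^{y,z}$ be the passage time from $(0,0)$ to $(m,n)$. When $y=z$, the increments up the right side are independent exponentials of rates $b_k-z$. This is the Burke property [26].

Write $G^{y,z}$ as the sum of the bottom weights and the increments up the right side. The factor $e^{(y-z)G^{y,z}}$ tilts the bottom rates to $a_j+z$, which gives Rains's identity [19,20]:

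$$\big\langle e^{(y-z)G^{y,z}}\big\rangle=\prod_j\frac{a_j+y}{a_j+z}\prod_k\frac{b_k-z}{b_k-y}=\exp\int_z^y\mu.$$

We have $\mu'(0)=-\Delta(m,n)$ and $cr\le\mu''\le Cr$. With $\lambda=cr^{-1/3}$, Markov's inequality gives

$$G^{y+\lambda,y-\lambda}\le\mu(y)+O_\prec(r^{1/3}),\qquad G^{y-\lambda,y+\lambda}\ge\mu(y)-O_\prec(r^{1/3}). \tag{A.1}$$

Choosing $y=c\Delta(m,n)/r$ proves (a) for $(j,k)=(m,n)$. Applying this to the two rectangles that meet at $(j,k)$ proves (a) in general.

For (b), fix $\varepsilon>0$. We may assume $r\ge L^{4\varepsilon}$, since otherwise $\mu(0)\le CL^{4\varepsilon}$. Put $y_0=L^\varepsilon r^{-1/3}$. By (A.1),

$$G^{-y_0-\lambda,\,-y_0+\lambda}\ge\mu(0)+cL^{2\varepsilon}r^{1/3}.$$

Paths using the left boundary weigh no more here than in $G^{\lambda,-\lambda}$, which is at most $\mu(0)+O_\prec(r^{1/3})$. So the maximiser runs along the bottom to some $(j_0,0)$. It then follows a bulk path $\pi_1$ from $(j_0,1)$ to $(m,n)$.

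Its bottom part exceeds $\sum_{j\le j_0}1/a_j$ by at most $Cy_0j_0+O_\prec(\sqrt{j_0})$. By (a), $\pi_1$ falls short of the value $\mu(0)$ of its own rectangle by at least $cj_0^2/r-O_\prec(r^{1/3})$. Since the total weight exceeds $\mu(0)$, we get $j_0\le CL^\varepsilon r^{2/3}$. The shortfall of $\pi_1$ is therefore at most $CL^{2\varepsilon}r^{1/3}$. Applying (a) to complementary pieces gives the same bound for every piece of $\pi_1$.

Rotating the rectangle and exchanging the axes gives a path $\pi_2$ from $(1,1)$ to the right side with the same property. The two paths intersect. Follow $\pi_2$ to an intersection and then follow $\pi_1$. Since $\varepsilon$ is arbitrary, this proves (b). ∎

*Proof of Lemma 1.* Use the numbers of right and left steps, $(m\pm d)/2$, as the sides of the rectangle. Take $a_j=q(1-\varrho)$ and $b_k=q\varrho$. Up to $O(1)$, $\mu(0)$ is then the first term in Lemma 1, and $\Delta$ is a constant multiple of $d-V(\varrho)m$. Comparing (a) with (b) shows that $\Delta(j,k)\prec m^{2/3}$ along the geodesic. ∎

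*Proof of Lemma 3.* Extend $q$ beyond $[0,1]$ with the same regularity. Convolve $q(\cdot/L)$ with a smooth even kernel of width $\ell$. The result $R$ satisfies

$$|R-q(\cdot/L)|\le C/\ell,\qquad |R'|\le C/L,\qquad |R''|\le C\theta^{-2}.$$

Paths from $u$ to $v$ cannot reach a boundary. Using the rates $R$ therefore changes $G$ by $O_\prec(r/\ell)$, which is $O_\prec(\theta^{1/3})$.

Let $i$ be the column of $u$, and let $X,Y$ count right and left steps. Solve

$$\dot X=a^2,\quad \dot Y=b^2,\quad \dot a=R'(i+X-Y)\,a^2,\quad \dot b=-R'(i+X-Y)\,b^2,$$

starting from $X=Y=0$ and $a+b=R(i)$. Then $a+b=R(i+X-Y)$ along the curve.

Until $X+Y=r$, both $a$ and $b$ change by $O(r/L)=o(1)$. By the intermediate value theorem, an initial ratio $a/b$ in a compact range depending on $\kappa$ makes the curve pass through $v$.

Regard $a$ as a function of $X$ and $b$ as a function of $Y$, and set $a_j=a(j)$, $b_k=b(k)$. Along the curve, $\int a^{-2}dX=\int b^{-2}dY$. Hence $\Delta=O(1)$ at $v$, and any lattice point is within $C(1+|\Delta|)$ of the curve.

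The mismatch $a(X)+b(Y)-R(i+X-Y)$ vanishes on the curve. Its $Y$-derivative is $R'(i+X-Y)-R'(i+X(Y)-Y)$, where $X(Y)$ describes the curve. The mismatch is therefore at most $C\theta^{-2}(1+|\Delta|)^2$ in absolute value.

By Lemma A(a), a path with $\max|\Delta|=w$ has weight, for the rates $R$, at most

$$\mu(0)+O_\prec(r^{1/3})-cw^2/r+Cr(1+w)^2/\theta^2.$$

Since $r\le\theta/\log L$, this is at most $\mu(0)+O_\prec(r^{1/3})$.

Conversely, the geodesic for the rates $a_j+b_k$ has $w\prec r^{2/3}$. Passing to the rates $R$ changes its weight by $O_\prec(r^{7/3}/\theta^2)$, which is $O_\prec(r^{1/3})$. So $G$ is within $O_\prec(\theta^{1/3})$ of the nonrandom number $\mu(0)$. ∎

## Appendix B: Localisation at the bottleneck

We prove Lemma 6 by repeatedly shrinking a tube around $i_*$. Put $\eta=\delta/10$. Suppose a geodesic stays within distance $D$ of $i_*$ on an interval $I$ of levels, where $\ell L^{10\eta}\le D\le L$. Set

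$$D_1=DL^{-2\eta},\qquad D_2=DL^{-\eta},\qquad m=\tau(D)L^{5\eta}.$$

Since $m\ge\theta$ and $\tau(D)/\ell=A(D)(\ell/D)^p$, we have

$$m^{1/3}\le m/\ell\le A(D)L^{-5\eta}\le A(D_1).$$

Assume first that the tube lies in the bulk.

*The geodesic comes within $D_1$ of $i_*$ in every $m$ consecutive levels of $I$.* Otherwise (III.16) would give a loss of at least $cA(D)L^{5\eta-2p\eta}\ge cA(D)L^\eta$. This contradicts (III.17).

*It is within $D_2$ of $i_*$ at every level $s$ at least $2m$ from the ends of $I$.* Choose visits within $D_1$ in $[s-2m,s-m]$ and in $[s+m,s+2m]$. By (III.17), the loss between them is at most $O_\prec(A(D_1))$.

If the distance at level $s$ exceeded $D_2$, some stretch of $m'$ levels would cross from distance $D_2/2$ to $D_2$ while staying between these distances. Apply (III.16) to that stretch, and with $D=0$ to the two remaining parts. The total loss would be at least

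$$c\big[m'(D_2/L)^p+D_2^2/m'\big]-O_\prec(m^{1/3})\ge cA(D_2)\ge cL^{3\eta/2}A(D_1),$$

a contradiction. If the geodesic ends on $i_*$, its endpoint can serve as the second visit, so no levels are lost at that end.

We start with $D=L$, the only step at which the boundaries can be reached. There we use the pieces of Lemma 4. Boundary pieces have a positive loss per level, up to $O_\prec(1)$, because $J_{\rm MC}<\min(J_{\rm LD},J_{\rm HD})$. The same argument therefore applies with the error $m^{1/3}$ replaced by $mL^{-2/5}$, which is also below $A(L)L^{-5\eta}$.

After at most $1/\eta$ steps we have $D\le\ell L^\delta$. At most $(2/\eta)L^{1+5\eta}\le L^{1+\delta}$ levels have been removed at each end. ∎

## Appendix C: Lower bound on the variance

Let $i_1=\lfloor x_1L\rfloor$ and $\Psi=H(i_*,t)-H(i_1,t)$. By (III.4), it suffices to prove ${\rm Var}\,\Psi\ge L^{\gamma-C\delta}$ for large $L$, with $C$ independent of $\delta$. Put

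$$D=\ell L^\delta,\qquad r=(\ell L^{-3\delta})^{3/2}=o(L),\qquad \zeta=r^{1/3}.$$

### Improving one slab

Take a slab of $r$ levels. At each end, divide the columns within $D$ of $i_*$ into $O(L^{4\delta})$ cells of width $r^{2/3}$. Let $G^*$ be the passage time with constant rate $q_{\min}$. Between these cells, Lemma 1 and (II.3) give

$$G^*-\zeta\le G\le G^*\qquad\text{w.o.p.} \tag{C.1}$$

Indeed, the $G^*$-geodesic stays within $2D$ of $i_*$, and $r(D/L)^p\le\zeta L^{-\delta}$.

Put $g=(r+\sqrt{r^2-d^2})/q_{\min}$. For a pair of cells, let $Z^+$ and $Z^-$ be the maximum and minimum of $(G^*-g)/\zeta$ over the endpoints. Theorems 4.1 and 4.2 of Ref. [27] apply to cells of width $O(r^{2/3})$ with $|d|/r$ bounded away from $1$. For large $r$ and $1\le\lambda\le r^{2/3}$, they give

$$P(Z^+>\lambda)\le Ce^{-c\lambda^{3/2}},\qquad P(Z^-<-\lambda)\le Ce^{-c\lambda^3}. \tag{C.2}$$

We also need, for $1\le\lambda\le\log L$,

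$$P(Z^-\ge\lambda+2)\ge e^{-C\lambda^{3/2}}. \tag{C.3}$$

To prove this, cut the line between the cell centres into thirds. By (C.2), with probability at least $1/2$, all passage times from the lower cell to the first cut point are at least their value of $g$ minus $C\zeta$. The same holds for the last third.

Cut the middle third into $n$ equal parts. Centred passage times converge to the Tracy–Widom law when the aspect ratio converges [28,29], and that law has unbounded support. So each part exceeds its value of $g$ by $(r/n)^{1/3}$ with probability at least $c$. These events are independent, and the values of $g$ add up correctly to within $O(\zeta)$. Taking $n=\lceil C\lambda^{3/2}\rceil$ proves (C.3).

Choose $\lambda^{3/2}$ to be a large constant times $\delta\log L$. Then

$$P(Z^+>\lambda)\le L^{-9\delta},\qquad P(Z^-\ge\lambda+2)\ge L^{-C\delta}. \tag{C.4}$$

### Choosing the slabs

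In the steady state, $H(i_*,t)-H(i_*,t-\zeta)$ has mean $(2J+o(1))\zeta$. Its second moment is $O(\zeta^2)$, by comparison with a Poisson variable. By the Paley–Zygmund inequality, the event

$$\mathcal C=\{H(i_*,t)-H(i_*,t-\zeta)\ge J\zeta\}$$

has probability at least $c$. It therefore has conditional probability at least $c/2$ for a set of initial configurations of stationary measure at least $c/2$. It suffices to bound the conditional variance for such a configuration, which we now fix.

Let $\bar s=\bar s_{i_*}$ be as in (III.7). For a small constant $c_2$, cut the levels $[\bar s-2c_2L,\bar s-c_2L]$ into slabs of length $r$. Let $Q_k$ be the part of slab $k$ within $2r$ of column $i_*$.

By (III.7) and (III.12), $H(i_1,t)\le\bar s+(1-c)|i_1-i_*|$. A path moves one column per level. For small $c_2$, therefore, w.o.p. no path leads from $Q_k$ to $(i_1,H(i_1,t))$. Raising the weights in $Q_k$ then leaves $H(i_1,t)$ unchanged, and can only lower $H(i_*,t)$.

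Let $v=(i_*,H(i_*,t-\zeta)+2)$. Its level is $\bar s+o(L)$, and $T(v)>t-\zeta$. By Lemma 6, the geodesic to $v$ crosses slab $k$ through one of $O(L^{8\delta})$ pairs of cells. By (C.4), there is a nonrandom pair for which the event

$$\mathcal E_k=\mathcal C\cap\{\text{the geodesic uses this pair}\}\cap\{Z^+\le\lambda\}$$

has probability at least $cL^{-8\delta}$. For this pair put $\mathcal A_k=\{Z^-\ge\lambda+2\}$.

### The variance

The event $\mathcal A_k$ is increasing and depends only on the weights in $Q_k$. By the Harris inequality and Strassen's theorem, there is a coupling $\omega'\ge\omega$, with equality outside $Q_k$, in which $\omega'$ has the law conditioned on $\mathcal A_k$. Since $P(\mathcal A_k)\ge L^{-C\delta}$, (C.1) also holds w.o.p. for $\omega'$.

On $\mathcal E_k$, (C.1) shows that the passage time between the two points where the geodesic enters and leaves the slab increases by at least $\zeta$. Hence $T'(v)>t$, and

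$$H'(i_*,t)\le H(i_*,t-\zeta)\le H(i_*,t)-J\zeta.$$

Thus, w.o.p., $\Psi'\le\Psi-J\zeta\mathbf 1_{\mathcal E_k}$. Since $|\Psi|\le L$, it follows that

$$\langle\Psi\rangle-\langle\Psi\mid\mathcal A_k\rangle\ge c\zeta L^{-8\delta}.$$

The blocks $Q_k$ are disjoint, so the centred conditional means of $\Psi$ given their weights are orthogonal. The Bessel and Cauchy–Schwarz inequalities give

$${\rm Var}\,\Psi\ge\sum_kP(\mathcal A_k)\big[\langle\Psi\mid\mathcal A_k\rangle-\langle\Psi\rangle\big]^2\ge\frac Lr\,\zeta^2L^{-C\delta}\ge L^{\gamma-C\delta}.$$

The last step uses $Lr^{-1/3}\ge L\theta^{-1/3}=L^\gamma$. This proves the lower bound in (III.2). ∎
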